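\documentclass[aps,prl,floatfix,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Electronic Excited States from a Contracted Quantum Eigensolver\\ with Optimal Convergence of the Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molecular excited states can be computed on a quantum computer by minimizing the energy variance over products of two-body exponentials. This variance-based contracted quantum eigensolver (CQE), however, can stall before it reaches an eigenstate. Here we construct a CQE in the same ansatz that provably converges for every Hamiltonian from every Slater determinant. Without any assumption on gaps or overlaps, it reaches variance $\delta^{2}$ with a circuit of total evolution time $O(1/\delta)$, improving on the $\delta^{-3/2}$ scaling of an energy filter with amplitude amplification. An isolated excited state with overlap $\gamma$ and gap $\Delta$ is reached to infidelity $\epsilon$ in time $O[(\gamma^{-1}+\log\epsilon^{-1})/\Delta]$. We prove that both bounds are optimal for black-box evolution. The circuits need no ancillary qubits, controlled evolution, or postselection. Their parameters are computed once from a polynomial number of overlap measurements, whose cost is counted separately.
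\end{abstract}

\maketitle

{\em Introduction:} Excited states govern the spectra and the photochemistry of molecules, but as saddle points of the energy they cannot be found by simply lowering it. They do satisfy the contracted Schr\"odinger equation (CSE)~\cite{Nakatsuji,M98}, which leads to an exact ansatz of two-body exponentials~\cite{M20} and to the contracted quantum eigensolver (CQE)~\cite{Smart21}. Wang and Mazziotti~\cite{WM} extended the CQE to excited states by following the gradient of the energy variance, with accurate numerical results for H$_{4}$ and BH. Other excited-state CQEs have also been developed~\cite{SWN,Parallel,RL}. To our knowledge, none has a proven rate of convergence for general Hamiltonians.

Rigorous rates are known for other kinds of circuits. Phase estimation reaches an energy width $\delta$ in time $O(1/\delta)$, but at a random energy, whereas tomography requires many copies of one state. A reproducible state can be prepared adiabatically, in a time estimated as $\delta^{-4}$~\cite{Irmejs}, or by an energy filter with amplitude amplification~\cite{Garratt}. For a smooth energy distribution the latter time scales as $\delta^{-3/2}$ up to logarithms, because the selected window has weight of order $\delta$. Double-bracket signal processing avoids ancillas and postselection, but its depth bound is superexponential in the degree of the filter~\cite{DBQSP}. For gapped ground states, optimal algorithms use ancillas with controlled evolution or block encodings~\cite{Jeffery,Chen,SdW}, and a nearly optimal one replaces the control with a second copy of the system~\cite{Patel}.

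In this paper we construct a CQE whose variance falls as $1/T^{2}$ with the evolution time $T$ of its circuit, for every Hamiltonian and at most of the energies present in the initial determinant. For an isolated excited state the convergence becomes exponential. Both rates are optimal. They follow from an exact method for preparing a superposition of time-evolved determinants, in which the overhead is set by the partial sums of the superposition rather than by the success probability of a filter. All results are analytical and assume ideal gates.

{\em Theory:} Consider $N\ge2$ electrons in $r>N$ spin orbitals with a two-body Hamiltonian $\hat H$. The CSE is
\begin{equation}
\langle\Psi|\hat\Gamma^{pq}_{st}(\hat H-E)|\Psi\rangle=0,
\qquad
\hat\Gamma^{pq}_{st}=\hat a^{\dagger}_{p}\hat a^{\dagger}_{q}\hat a^{}_{t}\hat a^{}_{s},
\end{equation}
where $E=\langle\Psi|\hat H|\Psi\rangle$. Each residual is bounded by the square root of ${\rm Var}[\Psi]=\|(\hat H-E)\Psi\|^{2}$. The CQE seeks a solution of the form
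\begin{equation}
\label{eq:ansatz}
|\Psi\rangle=\cdots e^{\hat F_{2}}e^{\hat F_{1}}|\Phi\rangle ,
\end{equation}
in which $\Phi$ is a Slater determinant. We take each $\hat F$ to be an anti-Hermitian combination of the $\hat\Gamma^{pq}_{st}$ with complex coefficients. On the $N$-electron space such combinations include one-body terms and constants.

The algorithm of Ref.~\cite{WM} selects each $\hat F$ from the gradient
\begin{equation}
\label{eq:grad}
2\langle\Psi|(\hat\Gamma^{pq}_{st}-\langle\hat\Gamma^{pq}_{st}\rangle)(\hat H-E)^{2}|\Psi\rangle .
\end{equation}
This gradient can vanish when the variance does not. For $0<\gamma<1$ take $\Phi=|123\rangle$ and
\begin{equation}
\label{eq:example}
\hat H=\Delta\sqrt{1-\gamma^{2}}\;\hat\Gamma^{45}_{12}+\Delta\gamma\,\hat\Gamma^{67}_{53}+{\rm H.c.}
\end{equation}
The determinants $|123\rangle$, $|453\rangle$, and $|467\rangle$ span an invariant space with energies $0$ and $\pm\Delta$. The excited state $\gamma|123\rangle-\sqrt{1-\gamma^{2}}\,|467\rangle$ has energy zero and overlap $\gamma$ with $\Phi$. At $\Phi$ we have $E=0$ and ${\rm Var}=\Delta^{2}(1-\gamma^{2})$, while $\hat H^{2}\Phi$ contains only $\Phi$ and the triple excitation $|467\rangle$. Hence Eq.~(\ref{eq:grad}) vanishes, and the iteration never moves, however close $\gamma$ is to one.

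We therefore select the factors differently. Shift $\hat H$ so that its spectrum lies in a known interval $[-W/2,W/2]$, and define
\begin{equation}
|v_{j}\rangle=e^{-ij\hat H/W}|\Phi\rangle,\qquad g_{j}=\langle\Phi|v_{j}\rangle .
\end{equation}
The overlaps $g_{j}$ are measured by a Hadamard test, as is the variance in Ref.~\cite{WM}. They give all inner products $\langle v_{i}|v_{j}\rangle=g_{j-i}$, as in real-time Krylov methods~\cite{Shen}, and they satisfy $|g_{1}|\ge\cos\frac12$.

We call $e^{i\theta|v\rangle\langle v|}$ a rotation about the unit vector $v$ and write $\hat R_{j}(\theta)$ for the rotation about $v_{j}$. A {\em pulse} is a rotation $\hat R_{0}(\theta)$ about $\Phi$, so that
\begin{equation}
\label{eq:conj}
\hat R_{j}(\theta)=e^{-ij\hat H/W}\hat R_{0}(\theta)\,e^{ij\hat H/W}.
\end{equation}
A {\em pulse circuit} applies to $\Phi$ a sequence of $M\ge1$ pulses alternating with evolutions $e^{-i\hat Ht}$ of total duration $T=\sum|t|$.

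{\em Every pulse circuit has the form of Eq.~(\ref{eq:ansatz}), up to a phase, with at most $2N^{3}M$ factors on the original orbitals.} Each evolution is a single factor. To decompose a pulse we adapt constructions of Barenco {\em et al.}~\cite{Barenco} and Barrington~\cite{Barrington}. Let $\Phi$ occupy orbitals $1,\dots,N$, and set $\hat P_{k}=\hat n_{1}\cdots\hat n_{k}$ with $\hat n_{j}=\hat a^{\dagger}_{j}\hat a^{}_{j}$ and $\hat P_{0}=1$. Then $\hat P_{N}=|\Phi\rangle\langle\Phi|$, and counting electrons gives
\begin{align}
\hat P_{k}&=\hat P_{k-1}\Big(\frac{N-k+1}{r-k+1}+\hat z_{k}\Big),\\
\hat z_{k}&=\hat n_{k}-\frac{1}{r-k+1}\sum_{j\ge k}\hat n_{j}.
\end{align}
By iteration, $\hat P_{N}$ is a constant plus a real combination of the commuting operators $\hat P_{k-1}\hat z_{k}$. Since the one-body matrix of $\hat z_{k}$ is traceless, a pulse is, up to a phase, a product of $N$ operators $C_{I}(x)$. Each applies an orbital rotation $x\in SU(r-k+1)$ to orbitals $k,\dots,r$ if all orbitals in $I=\{1,\dots,k-1\}$ are occupied and otherwise acts as the identity.

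For $|I|\le1$, $C_{I}(x)$ is one two-body exponential. For larger $I$ write $x=yzy^{-1}z^{-1}$. In the eigenbasis of $x$ we can take $z$ to be the cyclic shift and $y$ to be diagonal, with ratios of successive entries equal to the eigenvalues of $x$. This choice is consistent because $\det x=1$, and overall phases make $\det y=\det z=1$. Splitting $I$ into halves $I'$ and $I''$ yields
\begin{equation}
C_{I}(x)=C_{I'}(y)\,C_{I''}(z)\,C_{I'}(y^{-1})\,C_{I''}(z^{-1}).
\end{equation}
By recursion, $c\ge1$ controls require at most $4^{\lceil\log_{2}c\rceil}<4c^{2}$ factors. A pulse thus requires at most $1+\sum_{c<N}4c^{2}\le4N^{3}/3$ factors, and adding the $M+1$ evolutions proves the claim. On qubits a pulse is simply a multiply controlled phase gate.

We now come to the central construction. For complex coefficients $f_{0},\dots,f_{L-1}$ define
\begin{equation}
|S_{m}\rangle=\sum_{j<m}f_{j}|v_{j}\rangle,\qquad
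K=\max_{m\le L}\frac{\|S_{m}\|}{\|S\|},
\end{equation}
where $S=S_{L}\ne0$. {\em The state $S/\|S\|$ is prepared exactly, up to a phase, by a pulse circuit with}
\begin{equation}
\label{eq:synth}
M\le7K(2L+1),\qquad T\le22KL/W ,
\end{equation}
{\em whose angles depend only on the $f_{j}$ and on $g_{1},\dots,g_{L}$.}

To prove this statement, scale the coefficients so that $\max_{m}\|S_{m}\|=1/3$. Starting from $\Psi_{0}=\Phi$ and $c_{0}=1$, we generate unit vectors
\begin{equation}
\label{eq:iterate}
|\Psi_{m}\rangle=|S_{m}\rangle+c_{m}|v_{m}\rangle .
\end{equation}
The last term is a reservoir whose amplitude is fixed by normalization, an idea borrowed from the shaping of single photons~\cite{Vasilev}. The component of $\Psi_{m}$ orthogonal to $v_{m}$ has norm at most $1/3$, and that of $v_{m+1}$ has norm at most $\sin\frac12$. Hence $b_{m}=\langle v_{m+1}|\Psi_{m}\rangle$ obeys
\begin{equation}
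|b_{m}|\ge\tfrac13\big(\sqrt8\cos\tfrac12-\sin\tfrac12\big)>\tfrac23 .
\end{equation}
We choose $\theta_{m}$ to solve
\begin{equation}
\label{eq:theta}
\big\|S_{m+1}+(e^{i\theta_{m}}-1)\,b_{m}v_{m+1}\big\|=1 .
\end{equation}
A solution exists because the left side is at most $1/3$ at $\theta_{m}=0$ and exceeds $4/3-1/3$ at $\theta_{m}=\pi$. It has a closed form because the square of the left side is a constant plus a sinusoid.

With $c_{m+1}=(e^{i\theta_{m}}-1)b_{m}$, both $\Psi_{m+1}$ and
\begin{equation}
|\Psi'_{m}\rangle=\hat R_{m+1}(\theta_{m})|\Psi_{m}\rangle=|\Psi_{m}\rangle+c_{m+1}|v_{m+1}\rangle
\end{equation}
are unit vectors. They differ by $(f_{m}-c_{m})v_{m}$, and so their overlaps with $v_{m}$ have equal moduli. Therefore
\begin{equation}
\label{eq:update}
|\Psi_{m+1}\rangle=\hat R_{m}(\theta'_{m})|\Psi'_{m}\rangle,\quad
e^{i\theta'_{m}}=\frac{\langle v_{m}|\Psi_{m+1}\rangle}{\langle v_{m}|\Psi'_{m}\rangle},
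\end{equation}
with $\theta'_{m}=0$ if both overlaps vanish. Each term costs two pulses, and no earlier angle is reoptimized. We denote the complete sweep by $\hat V$.

It remains to remove the reservoir from $\Psi_{L}=\hat V\Phi$, for which we use a form of exact amplitude amplification~\cite{BHMT}. Let $\omega,\beta\in[0,\pi/2]$ be the angles that the rays of $S$ and $\Psi_{L}$ make with $v_{L}$. If $\omega=0$, we are done. Otherwise $\|S\|=1/(3K)$ gives $\sin\beta=\sin\omega/(3K)$, and hence $1<\omega/\beta\le3\pi K/2$.

Consider the Bloch sphere of the plane spanned by $v_{L}$ and $\Psi_{L}$, with $v_{L}$ at the pole. The state $\Psi_{L}$ has polar angle $2\beta$, and the target has polar angle $2\omega$. We can rotate about the pole with $\hat R_{L}$ and about $\Psi_{L}$ with $\hat V\hat R_{0}\hat V^{\dagger}$. One rotation of each kind raises a polar angle $\chi\ge2\beta$ to any $\chi'\in[\chi,\min(\chi+4\beta,\pi)]$. The first sets the distance from $\Psi_{L}$ to $\chi'-2\beta$, which lies in the available range $[\chi-2\beta,\min(\chi+2\beta,2\pi-\chi-2\beta)]$. The second places the state on the meridian of $\Psi_{L}$, on the side away from the pole.

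We thus reach polar angle $2\omega$ in $Q$ rounds, where $2Q+1<\omega/\beta+2\le7K$, and one more rotation about the pole fixes the azimuth. The circuit contains $(2Q+1)(2L+1)$ pulses. By Eq.~(\ref{eq:conj}), $WT$ is the length of the path traced by the indices of the successive $\hat R_{j}$, beginning and ending at zero. The path $0,1,0,2,1,\dots,L,L-1,L$ has length $3L$ and is traversed $2Q+1$ times, forward or backward. Consequently $WT\le3L(2Q+1)+L$, which proves Eq.~(\ref{eq:synth}).

For the superposition we take an energy filter, as in earlier filtering algorithms~\cite{Ge,Lu}:
\begin{equation}
\label{eq:filter}
|S\rangle=G(\hat H-E)|\Phi\rangle .
\end{equation}
From here on $E\in[-W/2,W/2]$ denotes the center of the filter, and $G$ is a product of kernels
\begin{equation}
D_{\ell}(y)=\frac1\ell\sum_{j=0}^{\ell-1}e^{-ijy/W}.
\end{equation}
Expanding $G$ in powers of $e^{-iy/W}$ gives the $f_{j}$, with $\sum_{j}|f_{j}|=1$ before scaling. For $|y|\le W$ we have $|\sin(y/2W)|\ge|y|/(2.1W)$. Summing the geometric series then bounds every partial sum of $D_{\ell}$ in modulus by
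\begin{equation}
\label{eq:envelope}
B_{\ell}(y)=\min\{1,\;2.1W/(\ell|y|)\}.
\end{equation}
The same bound holds for the partial sums of any $G$ that contains $D_{\ell}$ as a factor, since they are convex combinations of partial sums of $D_{\ell}$ multiplied by phases. Table~\ref{tab:alg} collects the steps.

\begin{table}[t]
\caption{CQE with guaranteed convergence of the variance.}
\label{tab:alg}
\begin{ruledtabular}
\begin{tabular}{l}
{\bf Algorithm: Pulse-based CQE}\\
Given a determinant $|\Phi\rangle$ and a filter $G$ with $L$ terms.\\
\ {\bf Step 1:} Measure $g_{1},\dots,g_{L}$\\
\ {\bf Step 2:} Select $E$ and obtain the $f_{j}$ from Eq.~(\ref{eq:filter})\\
\ {\bf Step 3:} Scale the $f_{j}$ so that $\max_{m}\|S_{m}\|=1/3$\\
Repeat Steps 4 and 5 for $m=0,\dots,L-1$.\\
\ {\bf Step 4:} Append $\hat R_{m+1}(\theta_{m})$ from Eq.~(\ref{eq:theta})\\
\ {\bf Step 5:} Append $\hat R_{m}(\theta'_{m})$ from Eq.~(\ref{eq:update})\\
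\ {\bf Step 6:} Append the rotations about $v_{L}$ and $\Psi_{L}$\\
\ {\bf Step 7:} Run the circuit and measure observables
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Results:} Our main result requires neither a gap nor a large overlap. {\em For every $\hat H$, every $\Phi$, and every $\delta=W/n$ with integer $n\ge1$, the algorithm prepares a state with}
\begin{equation}
\label{eq:main}
{\rm Var}[\Psi]\le7\delta^{2},\quad T\le220/\delta,\quad M\le140\,W/\delta .
\end{equation}
Moreover, the energy can be chosen. Divide $[-W/2,W/2]$ into $n$ bins of width $\delta$ with centers $e_{k}$, and let $\mu_{k}$ be the weight of $\Phi$ in bin $k$. {\em For each $0<\lambda<1$ there are bins of total weight at least $1-\lambda$, for each of which the algorithm prepares a state with}
\begin{equation}
\label{eq:typical}
\|(\hat H-e_{k})\Psi\|^{2}\le7\delta^{2}/\lambda ,
\end{equation}
{\em the bounds on $T$ and $M$ being multiplied by $\lambda^{-1/2}$.}

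To derive these bounds take $G=D_{2n}^{2}$ and $E=e_{k}$, so that $L=4n-1$ and $B_{2n}(y)=\min\{1,1.05\,\delta/|y|\}$. Define
\begin{equation}
A_{k}=\|B_{2n}(\hat H-e_{k})\Phi\|^{2}\le\sum_{l}\alpha_{k-l}\,\mu_{l},
\end{equation}
where $\alpha_{0}=\alpha_{\pm1}=1$ and $\alpha_{j}=1.05^{2}(|j|-\frac12)^{-2}$ otherwise. These numbers sum to $3+1.05^{2}(\pi^{2}-8)<5.07$. Equation~(\ref{eq:envelope}) and $|yG(y)|\le1.05\,\delta B_{2n}(y)$ give
\begin{equation}
\|S_{m}\|^{2}\le A_{k},\quad \|(\hat H-e_{k})S\|^{2}\le(1.05\,\delta)^{2}A_{k}.
\end{equation}
Inside the bin, where $|y|\le\delta/2$, the inequality $\cos x\ge1-x^{2}/2$ yields
\begin{equation}
|G(y)|=\frac{1}{4n^{2}}\sum_{j,j'<2n}\cos\frac{(j-j')y}{W}\ge1-\frac{y^{2}}{3\delta^{2}}\ge\frac{11}{12},
\end{equation}
and hence $\|S\|^{2}\ge(11/12)^{2}\mu_{k}$.

The single ratio $K_{k}=\sqrt{A_{k}}/\|S\|$ therefore controls both the cost and the error:
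\begin{equation}
\label{eq:ratio}
K\le K_{k},\qquad\|(\hat H-e_{k})\Psi\|\le1.05\,K_{k}\delta .
\end{equation}
Select the bin with the largest $\|S\|$, which is computable from the $g_{j}$. For this bin $\|S\|^{2}\ge(11/12)^{2}\mu_{\max}$ and $A_{k}\le5.07\mu_{\max}$, where $\mu_{\max}=\max_{l}\mu_{l}$. Thus $K_{k}<5/2$, and Eqs.~(\ref{eq:synth}) and~(\ref{eq:ratio}) give Eq.~(\ref{eq:main}). Summing instead over all bins of nonzero weight, we find
\begin{equation}
\sum_{k}\mu_{k}K_{k}^{2}\le\Big(\frac{12}{11}\Big)^{2}\sum_{k}A_{k}<\frac{25}{4}.
\end{equation}
The bins with $K_{k}^{2}>25/(4\lambda)$ then have total weight below $\lambda$, which proves Eq.~(\ref{eq:typical}).

In terms of Eq.~(\ref{eq:ansatz}), $O(N^{3}W/\delta)$ two-body exponentials always suffice to reduce every residual of the CSE to $O(\delta)$. Amplifying the same filter in the usual way costs a factor $1/\|S\|$, which can be of order $\sqrt{n}$. That factor is absent here because the partial sums are as small as the final sum, up to a constant.

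In a dense spectrum a state of small variance may still mix neighboring levels. An isolated level, however, can be resolved anywhere in the spectrum. Let the projection of $\Phi$ on the eigenspace of $E_{*}$ be $\gamma_{*}\psi_{*}$, with $\psi_{*}$ normalized and $\gamma_{*}\ge\gamma>0$. Suppose that every other level present in $\Phi$ is at least $\Delta\le W$ away, and that $E_{*}$ is known to lie in a subinterval of $[-W/2,W/2]$ of length $\Delta/6$. {\em For every integer $u\ge1$ the algorithm prepares a state with}
\begin{equation}
\label{eq:gap}
1-|\langle\psi_{*}|\Psi\rangle|^{2}\le4^{-u},\qquad{\rm Var}[\Psi]\le4^{-u}\Delta^{2},
\end{equation}
{\em at the cost}
\begin{equation}
\label{eq:gapcost}
T,\ \frac{M}{W}\ \le\ \frac{30}{\Delta}\Big(\frac4\gamma+6u\Big).
\end{equation}

Here we take $G=D_{\ell}D_{d}^{u}$ with $\ell=\lceil3W/(\gamma\Delta)\rceil$ and $d=\lceil6W/\Delta\rceil$, so that $L=\ell+u(d-1)\le(4/\gamma+6u)W/\Delta$. We select the $E$ in the given interval that maximizes $\|S\|$. Comparison with $E=E_{*}$ shows that $\|S\|\ge\gamma_{*}$. For any other level $E'$ in $\Phi$, the detuning $y=E'-E$ satisfies $|y|\ge\frac56|E'-E_{*}|$, and so
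\begin{equation}
B_{\ell}(y)\le\frac{0.84\,\gamma\Delta}{|E'-E_{*}|}\le0.84\,\gamma,\qquad|D_{d}(y)|\le\frac12 .
\end{equation}
The first bound gives $\|S_{m}\|^{2}\le\gamma_{*}^{2}+(0.84\gamma)^{2}$. Hence $K<4/3$, and Eq.~(\ref{eq:synth}) gives Eq.~(\ref{eq:gapcost}). Together the two bounds show that the part of $S$ orthogonal to $\psi_{*}$ has norm at most $2^{-u}\gamma$ and that $\|(\hat H-E_{*})S\|\le2^{-u}\gamma\Delta$. Dividing by $\|S\|$ proves Eq.~(\ref{eq:gap}). In particular, the algorithm converges exponentially for Eq.~(\ref{eq:example}), where the gradient method stalls.

Both evolution times are optimal up to constants, even in a much larger class of circuits. Allow any number of ancillas, controlled or uncontrolled evolutions of total duration $T$, and arbitrary other gates that depend on $\hat H$ only through the energy distribution of $\Phi$. {\em In the worst case over Hermitian matrices $\hat H$, variance $\delta^{2}$ requires}
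\begin{equation}
\label{eq:low1}
T\ge\frac{1}{10\,\delta},
\end{equation}
{\em and for $\gamma\le1/2$ infidelity $4^{-u}$ requires}
\begin{equation}
\label{eq:low2}
T\ge\frac1\Delta\max\Big\{\frac1{4\gamma},\,\frac{u-3}{40}\Big\}.
\end{equation}
These bounds cover every choice of angles and times in a pulse circuit, whose variance and fidelity are determined by the energy distribution. They do not cover gates built from the individual matrix elements of $\hat H$.

In each of the following three families the energy distribution is fixed, so that one circuit must serve all members. For the first two we use the standard hybrid argument~\cite{BBBV,FG}: the final vectors for $\hat H$ and $\hat H'$ differ by at most $\int_{0}^{T}\|(\hat H-\hat H')\phi(t)\|dt$, where $\phi(t)$ is the state in either run.

First take two levels with $\Phi=|0\rangle$, $\hat H=3\delta\sigma_{x}$, and $\hat H'=3\delta\sigma_{y}$. Variance at most $\delta^{2}$ forces $|\langle\sigma_{x}\rangle|\ge\sqrt8/3$ and $|\langle\sigma_{y}\rangle|\le1/3$ in the first run, and the reverse in the second. The two Bloch vectors are therefore at least $\sqrt2(\sqrt8-1)/3$ apart. Their distance is at most $2T\|\hat H-\hat H'\|=6\sqrt2\,\delta T$, which proves Eq.~(\ref{eq:low1}).

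Next take $\hat H_{j}=\Delta\hat\Pi_{j}$, where $\hat\Pi_{j}$ projects on $\gamma|0\rangle+\sqrt{1-\gamma^{2}}|j\rangle$, with $\Phi=|0\rangle$, $1\le j\le J$, and $J\ge100/\gamma^{2}$. For any unit vector $\phi$, including ancillas, the average of $\|\hat\Pi_{j}\phi\|$ over $j$ is at most $\gamma+J^{-1/2}\le1.1\gamma$. Comparison with the run for $\hat H=0$ bounds the average final amplitude on the target by $1.1\gamma(1+\Delta T)$. This amplitude must reach $\sqrt3/2$, which gives the first term in Eq.~(\ref{eq:low2}).

The second term follows from an analytic version of the polynomial method~\cite{MdW}. For $u\ge4$ let $h=u-2$, take the basis $|0\rangle,\dots,|h\rangle$ with $\Phi=|0\rangle$, and set $(Z\psi)_{j}=\psi_{j+1}-\psi_{j}/2$ for $0\le j<h$. Since $ZZ^{\dagger}\ge1/4$, the matrix $\hat H=-4\Delta Z^{\dagger}Z$ has a gap of at least $\Delta$ below its top eigenvector $\psi_{j}=2^{-j}\psi_{0}$, where $\psi_{0}^{2}\ge3/4$. Let $\hat H_{\varphi}$ be its conjugate by ${\rm diag}(e^{ij\varphi})$, and let $\rho(\varphi)$ be the output density matrix.

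Infidelity $4^{-u}$ places $\rho_{h0}(\varphi)$ within $2^{-u}$ of $2^{-h}\psi_{0}^{2}e^{ih\varphi}$. Its $h$th Fourier coefficient thus has modulus at least $2^{-h-1}$. Writing the adjoint of the circuit as its inverse extends $\rho_{h0}$ to an entire periodic function. On the line ${\rm Im}\,\varphi=-\ln4$ the three diagonals of $\hat H_{\varphi}$ give $\|\hat H_{\varphi}\|\le(5+8+\frac12)\Delta$, and hence $|\rho_{h0}|\le e^{27\Delta T}$. Shifting the Fourier integral to this line yields $2^{-h-1}\le4^{-h}e^{27\Delta T}$, which completes the proof of Eq.~(\ref{eq:low2}).

Finally, we show that overlaps of finite accuracy suffice. For small $\eta$, estimate each $g_{j}$ to within $\eta/5$. By convex programming, find an energy distribution on a grid of spacing at most $\eta W/(5L)$ in $[-W/2,W/2]$ whose overlaps match the estimates to within $2\eta/5$. Rounding the true distribution to the grid shows that one exists. Mixing in the uniform distribution on the grid with weight $\eta/5$ gives a model whose overlaps are within $\eta$ of the true ones. Its vectors $v_{0},\dots,v_{L}$ are linearly independent by the Vandermonde determinant. We compute all angles for this model, to which the proof of Eq.~(\ref{eq:synth}) applies unchanged.

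Suppose that a rotation in the model changes the expansion coefficients of the state from $a$ to $a'$. The true rotation takes $\sum_{j}a_{j}v_{j}$ to within $2\eta\sum_{j}|a_{j}|$ of $\sum_{j}a'_{j}v_{j}$, and by unitarity these errors add. During the sweep $|c_{m}|\le4/3$, so that $\sum_{j}|a_{j}|\le\Lambda=3+\sum_{j}|f_{j}|$ with the scaled $f_{j}$. The true $\hat V\Phi$ is therefore within $4L\Lambda\eta$ of $S+c_{L}v_{L}$, and its overlap with $v_{L}$ is within $\eta'=(4L+1)\Lambda\eta$ of the model value.

The same argument applies to the last $2Q+1$ rotations, expanded in $v_{L}$ and the true $\hat V\Phi$. Each changes one coefficient by at most 2, so that their total error is at most $2(2Q+1)^{2}\eta'$. By linear independence the final coefficients are $3K(-c_{L},1)$ up to a phase, with $K$ evaluated in the model. The output is consequently within
\begin{equation}
\xi=O(K^{2}L\Lambda\eta)
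\end{equation}
of a multiple of the true $S$.

Before scaling, each $\|S_{m}\|^{2}$ in the model is wrong by at most $\eta$. The maximized $\|S\|$ is at least $s$, where $s=(11/12)n^{-1/2}$ for Eq.~(\ref{eq:main}) and $s=\gamma$ for Eq.~(\ref{eq:gap}). For $\eta\ll s^{2}$, selecting $E$ from the model thus changes our bounds for $S$ by factors $1+O(\eta/s^{2})$, and we have $K=O(1)$ and $\Lambda=O(1/s)$. By Hoeffding's inequality,
\begin{equation}
\label{eq:shots}
O\big(L^{3}s^{-2}\xi^{-2}\log L\big)
\end{equation}
Hadamard tests give a state error $\xi$ with probability $0.99$. This error adds at most $O(W\xi)$ to $\sqrt{\rm Var}$. Taking $\xi$ of order $1/n$, we retain Eq.~(\ref{eq:main}) up to constants with $O(n^{6}\log n)$ tests.

The measurements in Eq.~(\ref{eq:shots}) are made once and are not included in $T$. Our optimality statements concern the circuit that is then repeated for tomography. If only one copy of a gapped ground state is needed, the algorithms of Refs.~\cite{Jeffery,Chen} are cheaper overall. The prior measurements also explain why Eq.~(\ref{eq:gapcost}) can lie below the bound $\Omega[\log(1/\epsilon)/(\gamma\Delta)]$ of Ref.~\cite{SdW}, which counts every use of the Hamiltonian.

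{\em Conclusions:} We have shown that the two-body exponential ansatz of the CQE can reduce the variance of any Slater determinant to $\delta^{2}$ in evolution time $O(1/\delta)$, and that it converges exponentially to any isolated excited state present in that determinant. In the black-box model neither ancillas nor controlled evolution can improve the worst-case rates. The algorithm keeps the unitary factors and the freedom from reoptimization of the variance-based CQE, while replacing a gradient that can vanish prematurely with explicit angles that always exist. We have not optimized the constants, the $N^{3}$ cost of a pulse, or the measurement count, and we have not treated gate noise. Reducing the measurement count is the main remaining step toward applying these guarantees to molecular excited states on quantum devices.

\end{document}
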